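\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\diag}{\operatorname{diag}}

\title{Absolute continuity of the spectrum for waveguides\\ in 2D and 3D periodic structures}
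\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Helmholtz and Schr\"odinger operators with bounded coefficients in a fully periodic medium containing a defect. The defect is periodic in some directions and decays faster than any exponential in the others. For a line defect in two dimensions and for a planar defect in three dimensions, we prove that the spectrum is purely absolutely continuous. In arbitrary dimension and codimension, we prove that there is no singular continuous spectrum, and that the spectrum is purely absolutely continuous for all but countably many values of a coupling constant. The last two results include line defects in three dimensions.
\end{abstract}

\section{Introduction}

A row or a layer of altered cells in a crystal can carry waves at frequencies for which the crystal itself is opaque. This is the principle of a photonic crystal waveguide. The waves are not confined by a wall. They leak into the surrounding periodic medium and decay there.

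For the device to be a guide, the waves must travel along the defect. In spectral terms, one expects the spectrum to be absolutely continuous. In this paper we prove this for defects of codimension one in two and three dimensions, and we obtain slightly weaker statements in all other geometries.

Let $d=n+p$ with $n,p\ge1$, and write the points of $\R^d$ as $(x,y)\in\R^n\times\R^p$. We call a real function $f$ a \emph{defect function} if it is $\Z^p$-periodic in $y$ and $e^{a|x|}f\in L^\infty(\R^d)$ for every $a>0$. We study
\begin{equation}\label{eq:H}
H=\frac1\eps(-\Delta+V),\qquad \eps=\eps_0+\eps_1,\quad V=V_0+V_1 .
\end{equation}
Here $\eps_0,V_0\in L^\infty(\R^d,\R)$ are $\Z^d$-periodic, $\eps_1,V_1$ are defect functions, and $\eps,\eps_0$ have a positive lower bound. The operator $H$ is self-adjoint in $L^2(\R^d,\eps)$ with domain $H^2(\R^d)$. It is the Helmholtz operator if $V=0$ and the Schr\"odinger operator if $\eps=1$. No smoothness is assumed, so piecewise constant media are included.

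Without a defect, absolute continuity goes back to Thomas \cite{Thomas}; see \cite{Kuchment} for a survey. For a homogeneous background it was proved by Filonov and Klopp \cite{FK1,FK2} and, for leaky wires, by Exner and Frank \cite{EF}. For a periodic background, conditions under which a defect creates spectrum in a gap are given in \cite{AS,KO,BHPW}. Non-flatness of a defect band in a subwavelength regime is shown in \cite{AHY}.

The closest earlier result is that of Hoang and Radosz \cite{HR}. They prove that $-\eps^{-1}\Delta$ has no eigenvalues when $d=2$ and $\eps_1$ is supported in a strip. They leave absolute continuity open, since the theorem of Filonov and Sobolev \cite{FS} on singular continuous spectrum needs fibers with compact resolvent. Their estimates use the dimension two in an essential way. We know of no later result that settles either absolute continuity or a higher-dimensional case for a general periodic background.

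We take from \cite{HR} the reduction to a Fredholm problem and its analytic continuation by a contour integral plus finitely many residues. The new difficulty in three dimensions is the control of the poles which carry these residues. In two dimensions, pole-free lines confine them. In three dimensions the poles become dense as the quasimomentum goes to infinity, and a given pole can pass from one Fourier mode to another. We show that it nevertheless stays in a bounded strip along almost every vertical ray.

Our other tools have the following origins. The deformation of the Brillouin zone and the treatment of thresholds follow ideas of G\'erard \cite{Gerard} and of G\'erard and Nier \cite{GN}. Deducing the spectral type from a limiting absorption principle off analytic sets is the scheme of \cite{FK1}. Two recent papers on fully periodic operators are related in spirit. Liu \cite{Liu} confines eigenvalues along imaginary rays, by an arithmetic mechanism different from ours, to prove irreducibility of the Bloch variety. Fu and Huang \cite{FH} exclude flat bands of divergence form operators outside a countable set of parameters.

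\section{Notation and preliminaries}

\subsection{Floquet--Bloch transformations}

Let $\T^j=\R^j/\Z^j$, $S=\R^n\times\T^p$ and $D=-i\nabla$. On $H^2(S)$ put
\[
L(k,z)=D_x^2+(D_y+k)^2+V-z\eps ,
\]
and define $L_0(k,z)$ in the same way with $V_0,\eps_0$. The Floquet--Bloch transform in $y$ represents $H$ as the direct integral of the self-adjoint operators $H(k)=\eps^{-1}L(k,0)$, $k\in[0,2\pi]^p$. We also write $H_0(k)=\eps_0^{-1}L_0(k,0)$. If $\lambda$ is an eigenvalue of $H$, then $L(k,\lambda)$ has a nontrivial kernel for a set of $k$ of positive measure.

The transform in $x$ is $\hat u(\xi)=\sum_{j\in\Z^n}e^{-i\xi\cdot(x+j)}u(x+j,y)$. It turns $L_0(k,z)$ into the operators
\[
P(\xi,k,z)=(D_x+\xi)^2+(D_y+k)^2+V_0-z\eps_0\quad\text{on }H^2(\T^d).
\]
We write $T=P^{-1}$ where the inverse exists.

Fix a function $\chi(x)>0$ which is constant on the cubes $j+[0,1)^n$, decays faster than any exponential, and satisfies $|f|\le\chi^2$ for each of the finitely many defect functions $f$ under consideration. Put
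\[
W_z=\chi^{-2}(V_1-z\eps_1),\qquad\text{so that}\qquad L=L_0+\chi W_z\chi .
\]
The operator $E(\xi)\phi=\chi e^{i\xi\cdot x}\phi$ from $L^2(\T^d)$ to $L^2(S)$ is entire in $\xi$, and it is uniformly bounded when $\Im\xi$ is bounded. The function
\[
A(\xi,k,z)=E(\xi)\,T(\xi,k,z)\,E(\bar\xi)^*
\]
is $2\pi\Z^n$-periodic in $\xi$. For real $k$ and $\Im z>0$,
\begin{equation}\label{eq:G}
G(k,z):=\chi L_0(k,z)^{-1}\chi=(2\pi)^{-n}\int_{[0,2\pi]^n}A(\xi,k,z)\,d\xi .
\end{equation}

\subsection{Analytic operator-valued functions}

We use three standard facts.

\begin{enumerate}
\item[(A)] $P$ is a holomorphic family of Fredholm operators of index zero. The set where it is not invertible is locally the zero set of a holomorphic function. Off this set, $T$ and $A$ are holomorphic with values in the Schatten class $\mathfrak S_d$. We write $\det$ for the regularized determinant of order $d$. The map $K\mapsto\det(1+K)$ is holomorphic on $\mathfrak S_d$ and vanishes exactly when $1+K$ is not invertible \cite{Simon}.

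\item[(B)] (Gohberg and Sigal \cite{GS}.) Let $F_\nu$ and $F$ be holomorphic near a closed disc, with values of the form identity plus compact. Suppose that $F_\nu\to F$ uniformly on the disc and that $F$ is invertible on its boundary. Then for large $\nu$, the functions $F_\nu$ and $F$ have the same number of points of non-invertibility in the disc, counted with algebraic multiplicity.

\item[(C)] Let $q$ be real, bounded and $\ell$-periodic, with Hill discriminant $\Delta_q$. The eigenvalues of $(D+\eta)^2+q$ on $\R/\ell\Z$ are the zeros of $\Delta_q-2\cos\eta\ell$, and the algebraic multiplicity equals the order of the zero \cite{Naimark}. Since $\Delta_q'$ has countably many zeros, all eigenvalues are algebraically simple unless $\eta$ lies in a countable set. We call its elements \emph{exceptional} for $q$. A real $\eta$ with $\eta\ell\notin\pi\Z$ is not exceptional \cite[\S XIII.16]{RS}.
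\end{enumerate}

\section{Main results and general plan of the paper}

\subsection{The main results}

\begin{theorem}\label{th:slab}
Let $n=1$ and $d\in\{2,3\}$. Then the spectrum of $H$ is purely absolutely continuous.
\end{theorem}

\begin{theorem}\label{th:sc}
For all $n,p\ge1$, the operator $H$ has no singular continuous spectrum.
\end{theorem}

\begin{theorem}\label{th:gen}
Let $n,p\ge1$. Let $w\ge0$ be a defect function which is positive almost everywhere on some nonempty open set. Then the operators
\[
-\frac1{\eps+tw}\,\Delta\qquad\text{and}\qquad-\Delta+V+tw
\]
have purely absolutely continuous spectrum for all real $t$ outside a countable set. For the first operator, $t$ is restricted to the values for which $\eps+tw$ has a positive lower bound.
\end{theorem}

\begin{remark}
We expect $H$ to be purely absolutely continuous for all $n$ and $p$. We do not prove this. For $n\ge2$, and for $n=1$ with $d\ge4$, we cannot show that the exceptional set in Theorem \ref{th:gen} is empty. For $n\ge2$, the finitely many poles followed below become cycles of positive dimension. For $d\ge4$, there are too many Fourier modes for the estimate \eqref{eq:type1}.
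\end{remark}

The absence of eigenvalues in Theorem \ref{th:slab} is proved in three steps.
\begin{enumerate}
\item[\textbf{1.}] An eigenvalue forces a Fredholm determinant to vanish identically in one quasimomentum variable $k$. The determinant is built from a contour integral of $A$ in the $\xi$-plane.
\item[\textbf{2.}] We continue this identity along a ray $k=\theta+i\tau$. Finitely many poles cross the contour and leave residues. For almost every $\theta$, these poles stay in a strip.
\item[\textbf{3.}] Along a suitable sequence $\tau\to\infty$, the residues tend to zero, and so does the integral. This contradicts Step 1.
\end{enumerate}

\subsection{Plan of the paper}

Section \ref{sec:reform} sets up the Fredholm problem in arbitrary dimension, which is all that Theorems \ref{th:sc} and \ref{th:gen} need. Section \ref{sec:cont} contains Steps 1 and 2, and Section \ref{sec:asymp} contains Step 3. The main theorems are proved in Section \ref{sec:proofs}. The geometry of thresholds and the estimates for the symbol are in the appendices.

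\section{Reformulation of the problem}\label{sec:reform}

\subsection{Thresholds}

\begin{definition}
A set $X\subset\R^p\times\R$ is \emph{thin} if, after removing the points over a null set of $k\in\R^p$, it is covered by countably many graphs $\lambda=\varphi(k)$ of real-analytic functions on open balls.
\end{definition}

Countable unions of thin sets are thin.

\begin{lemma}\label{lem:thin}
\textup{(i)} If $X$ is thin, there is a countable set $\Sigma_X\subset\R$ with the following property. For every null set $N\subset\R\setminus\Sigma_X$, we have $X\cap(\{k\}\times N)=\emptyset$ for almost every $k$.

\textup{(ii)} Let $U$ be an open ball and $I$ an open interval. If $f$ is real-analytic on $U\times I$ and $f(k,\cdot)\not\equiv0$ for every $k\in U$, then the zero set of $f$ is thin.
\end{lemma}

\begin{proof}
(i) Let $\Sigma_X$ consist of the values of those $\varphi$ which are constant. Every other $\varphi$ has a nonzero gradient almost everywhere, so $\varphi^{-1}(N)$ is null.

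(ii) Replacing $f$ by $|f|^2$, we may assume that $f$ is real. Each zero lies in one of the sets $\{\partial_\lambda^jf=0,\ \partial_\lambda^{j+1}f\ne0\}$, and these are locally graphs.
\end{proof}

A point $(k,\lambda)\in\R^p\times\R$ is a \emph{threshold} if, for some $\xi\in\R^n$, the origin lies in the convex hull of the compact set
\[
\bigl\{\la(D_x+\xi)\phi,\phi\ra:\ \phi\in\ker P(\xi,k,\lambda),\ \|\phi\|=1\bigr\}\subset\R^n .
\]

\begin{lemma}\label{lem:thresholds}
The thresholds form a thin set.
\end{lemma}

The proof is in Appendix \ref{app:thr}.

\begin{proposition}\label{prop:ext}
If $(k_0,\lambda_0)$ is not a threshold, then $G$ extends from $\{k\text{ real},\ \Im z>0\}$ to a holomorphic $\mathfrak S_d$-valued function on a complex neighborhood of $(k_0,\lambda_0)$.
\end{proposition}

\begin{proof}
For each real $\xi$, separation of convex sets gives $v\in\R^n$ such that
\begin{equation}\label{eq:pos}
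\la v\cdot(D_x+\xi)\phi,\phi\ra>0\quad\text{for all }0\ne\phi\in\ker P(\xi,k_0,\lambda_0).
\end{equation}
Normalized null vectors are locally bounded in $H^2$, and hence precompact in $H^1$. So \eqref{eq:pos} persists for nearby $\xi$. The condition is convex in $v$ and periodic in $\xi$. A partition of unity therefore gives a smooth periodic field $v(\xi)$ satisfying \eqref{eq:pos}.

We claim that for some $r_0>0$, the operator $P(\xi-irv(\xi),k_0,\lambda_0+i\eta)$ is invertible for all real $\xi$ and all $(r,\eta)\in[0,r_0]^2\setminus\{0\}$. Otherwise there are normalized null vectors $\phi$ along a sequence with $(r,\eta)\to0$ and $\xi\to\xi_*$. A subsequence converges in $H^1$ to a null vector of $P(\xi_*,k_0,\lambda_0)$. The imaginary part of the equation gives
\[
2r\la v(\xi)\cdot(D_x+\xi)\phi,\phi\ra+\eta\la\eps_0\phi,\phi\ra=0 .
\]
Both inner products are eventually positive, which is a contradiction.

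By the claim, the integral of $(2\pi)^{-n}A\,d\xi_1\wedge\dots\wedge d\xi_n$ over the deformed torus $\{\xi-ir_0v(\xi)\}$ is holomorphic near $(k_0,\lambda_0)$. For small $\eta>0$, the claim and Stokes' theorem show that it equals \eqref{eq:G} near $(k_0,\lambda_0+i\eta)$. By analyticity it is the required extension.
\end{proof}

\subsection{Derivation of a Fredholm problem}

Fix countably many \emph{boxes} $U\times I$ which cover the non-threshold points. Here $U$ is a real ball, $I$ is an interval, and $G$ extends holomorphically to the product of the corresponding complex ball and disc. For real $k$ and $\Im z>0$, and on each box, put
\[
\cD(k,z)=\det\bigl(1+G(k,z)W_z\bigr).
\]

\begin{proposition}\label{prop:fred}
\textup{(i)} If $k$ is real and $\Im z>0$, then $\cD(k,z)\ne0$ and
\[
\chi L(k,z)^{-1}\chi=(1+GW_z)^{-1}G .
\]
\textup{(ii)} If $(k,\lambda)$ lies in a box and $\ker L(k,\lambda)\ne\{0\}$, then $\cD(k,\lambda)=0$.
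\end{proposition}

\begin{proof}
(i) If $h=-GW_zh$, then $u=-L_0^{-1}\chi W_zh$ satisfies $\chi u=h$ and $Lu=0$. So $u=0$ and $h=0$. The formula is the resolvent identity.

(ii) The function $G(k,z)$ stays bounded as $z\to\lambda$, and $\chi$ has dense range. So $\lambda$ is not an eigenvalue of $H_0(k)$. If $L(k,\lambda)u=0$ and $z=\lambda+i\eta$ with $\eta>0$, then
\[
\chi u=-G(k,z)W_\lambda\chi u-i\eta\,\chi(H_0(k)-z)^{-1}u .
\]
The last term tends to zero as $\eta\downarrow0$. Hence $\chi u\in\ker(1+G(k,\lambda)W_\lambda)$.
\end{proof}

\section{Analytic continuation}\label{sec:cont}

In this section and the next, $n=1$ and $p=2$. We fix a real $\kappa\notin\pi\Q$ and write the quasimomentum as $(k,\kappa)$, with $k\in\C$. We replace $V_0-z\eps_0$ by an arbitrary $Q\in L^\infty(\T^3,\R)$ and $W_z$ by an arbitrary $W\in L^\infty(S)$, and we write $P(\xi,k)$, $T(\xi,k)$ and $A(\xi,k)$. Our goal is the following statement.

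\begin{theorem}\label{th:fiber}
There are at most countably many $k\in\R$ for which
\[
D_x^2+(D_{y_1}+k)^2+(D_{y_2}+\kappa)^2+Q+\chi W\chi
\]
has a nontrivial kernel in $H^2(S)$.
\end{theorem}

\subsection{The poles of $T(\cdot,k)$}

Let $Q_*=Q-\hat Q(0)$ and $M=\max(1,\|Q_*\|_\infty)$. For $\xi=a+ib$, $k=\theta+i\tau$ and $m\in2\pi\Z^3$, put
\[
a_m=a+m_1,\qquad\theta_m=\theta+m_2,\qquad\kappa_m=\kappa+m_3,\qquad\mu_m=\kappa_m^2+\hat Q(0).
\]
In the Fourier basis, $P=\diag(s_m)+Q_*$ with $s_m=(\xi+m_1)^2+(k+m_2)^2+\mu_m$. Thus
\begin{equation}\label{eq:symbol}
\Re s_m=a_m^2+\theta_m^2+\mu_m-b^2-\tau^2,\qquad\Im s_m=2(a_mb+\theta_m\tau).
\end{equation}
For $\theta\notin2\pi\Z$, a Neumann series gives Thomas' estimate: there is $\tau_0>0$ such that
\begin{equation}\label{eq:thomas}
\|T(\xi,\theta+i\tau)\|\le C/\tau\qquad(\xi\in\R,\ \tau\ge\tau_0).
\end{equation}
So the set $Z\subset\C^2$ where $P$ is not invertible is an analytic curve. It has at most countably many components of the form $\{k=\text{const}\}$. On the remaining part, the singular points and the critical points of the projection to $k$ are isolated. Hence there is a countable set $\cE\subset\C$ such that $Z$ is the graph of a holomorphic function of $k$ near each of its points with $k\notin\cE$. For such $k$, the function $T(\cdot,k)$ is meromorphic, and its set of poles is $2\pi$-periodic.

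A \emph{branch} over $\theta$ is a continuous function $\xi(\tau)$ on an interval $[\tau_1,\tau_2)\subset[0,\infty)$ with $(\xi(\tau),\theta+i\tau)\in Z$. The central estimate of the paper is the following.

\begin{theorem}\label{th:bounded}
For almost every $\theta\in\R$, every branch over $\theta$ has bounded imaginary part.
\end{theorem}

The proof is in Appendix \ref{app:symbol}.

For a primitive vector $g\in2\pi\Z^3$, let $Q_g(t)=\sum_{l\in\Z}\hat Q_*(lg)e^{il|g|t}$. This is the average of $Q_*$ over the planes orthogonal to $g$, so it is real and bounded.

\begin{definition}\label{def:adm}
A number $\theta\in\R\setminus2\pi\Z$ is \emph{admissible} if:
\begin{enumerate}
\item[(i)] the ray $\theta+i[0,\infty)$ misses $\cE$;
\item[(ii)] the conclusion of Theorem \ref{th:bounded} holds;
\item[(iii)] $|g_1(\theta+m_2)/g_3|\ne|\Im\eta|$ whenever $g=(g_1,0,g_3)$ is primitive with $g_1g_3\neq0$, $m_2\in2\pi\Z$, and $\eta$ is exceptional for $Q_g$.
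\end{enumerate}
\end{definition}

Conditions (i) and (iii) exclude only countably many $\theta$, so almost every $\theta$ is admissible.

For admissible $\theta$, every pole over a point $\theta+i\tau_1$ extends to a branch on $[\tau_1,\infty)$. Indeed, a branch on $[\tau_1,\tau_2)$ with $\tau_2<\infty$ has an accumulation point modulo $2\pi$ as $\tau\to\tau_2$, by (ii). Near this point $Z$ is a graph, by (i). So the branch continues past $\tau_2$.

\subsection{Construction of the analytic continuation}

If the line $\Im\xi=\sigma$ is free of poles, put
\[
G_\sigma(k)=\frac1{2\pi}\int_{i\sigma}^{i\sigma+2\pi}A(\xi,k)\,d\xi .
\]

\begin{proposition}\label{prop:start}
Suppose that Theorem \ref{th:fiber} fails. Then there are $\sigma\in\R$ and a nonempty open interval on which $G_\sigma(k)$ is defined and $\det(1+G_\sigma(k)W)=0$.
\end{proposition}

\begin{proof}
Let $k\in\R\setminus\cE$, let $u\ne0$ be in the kernel, and put $h=\chi u$. Then
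\[
\hat u(\xi)=-T(\xi,k)E(\bar\xi)^*Wh\quad\text{for almost every real }\xi .
\]
The right-hand side is meromorphic in $\xi$ and square integrable on $[0,2\pi]$, so it has no real poles. Choose a rational $\sigma>0$ such that $T(\cdot,k)$ has no poles with $0<\Im\xi\le\sigma$. Inverting the transform and shifting the contour, we get $h=-G_\sigma(k)Wh$.

The line $\Im\xi=\sigma$ remains free of poles on an interval around $k$ with rational endpoints. Uncountably many $k$ share the same $\sigma$ and the same interval. On that interval the determinant is analytic and has uncountably many zeros, so it vanishes.
\end{proof}

\begin{proposition}\label{prop:cont}
Let $\theta$ be an admissible point of this interval. There are integers $n_1,\dots,n_N$ and branches $\xi_1,\dots,\xi_N$ on $[\tau_0,\infty)$ such that $1+\cG(\tau)W$ is not invertible for any $\tau\ge\tau_0$, where
\begin{equation}\label{eq:cont}
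\cG(\tau)=G_0(\theta+i\tau)+i\sum_{j=1}^Nn_j\res_{\xi=\xi_j(\tau)}A(\xi,\theta+i\tau).
\end{equation}
\end{proposition}

\begin{proof}
By compactness, there is a partition $0=t_0<\dots<t_r=\tau_0$, together with numbers $\sigma_l$, such that the line $\Im\xi=\sigma_l$ is free of poles for $\tau\in[t_l,t_{l+1}]$. By \eqref{eq:thomas}, we may take $\sigma_r=0$ on $[\tau_0,\infty)$.

Consider germs, at a point of the ray, of the form
\[
G_\sigma(k)+i\sum_jn_j\res_{\xi=\xi_j(k)}A(\xi,k),
\]
where the sum is finite and the $\xi_j(k)$ are local graphs in $Z$. They are holomorphic, since each residue is an integral over a small circle. By the residue theorem, we can replace $\sigma$ by any other pole-free level without changing the germ, at the cost of finitely many further residues.

Start with the germ $G_\sigma$ at $\theta$. At each $t_l$, rewrite the current germ with the level $\sigma_l$ and continue its poles as branches. This gives an analytic continuation along the whole ray. The determinant vanishes near $\theta$, and hence along the ray.
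\end{proof}

\section{Asymptotic behavior of the residues as $\Im k\to\infty$}\label{sec:asymp}

\begin{theorem}\label{th:res}
Let $\theta$ be admissible, and let $\xi_1,\dots,\xi_N$ be branches on $[\tau_0,\infty)$. Along some sequence $\tau\to\infty$,
\[
\|\res_{\xi=\xi_j(\tau)}A(\xi,\theta+i\tau)\|\le C/\tau\qquad(j=1,\dots,N).
\]
\end{theorem}

For fixed $l>0$ and $C$, the set of $\tau$ with $|2l\tau-\kappa_m^2|\le C$ for some $m$ has density zero. So we can choose $\tau_\nu\to\infty$ such that
\begin{equation}\label{eq:taunu}
\inf_m|2l\tau_\nu-\kappa_m^2|\to\infty\quad\text{for every }l\in2\pi\N .
\end{equation}
We treat one branch $\xi(\tau)$. We show that, along a subsequence, the estimate holds at $\tau=\tau_\nu+t/\tau_\nu$ for every sufficiently small $t>0$. Successive extraction then handles all $N$ branches.

\subsection{The limit operator}

Evaluate the symbol at $\zeta_\nu=(\xi(\tau_\nu),\theta+i\tau_\nu,\kappa)$. We may assume that $b_\nu=\Im\xi(\tau_\nu)$ converges to some $b\in\R$.

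Fix $\Lambda$. If $|s_m|\le\Lambda$ and $\nu$ is large, then \eqref{eq:symbol} gives $|a_m|\le2\tau_\nu$ and
\[
|\theta_m|/4\le|b_\nu|.
\]
Since $P$ is not invertible, such an $m$ exists for $\Lambda=M$. Hence $b\ne0$. Moreover, the number of $m$ with $|s_m|\le\Lambda$ is bounded in $\nu$. Indeed, there are boundedly many choices of $m_2$, then of $m_1$ by the imaginary part, and then of $m_3$ by the real part.

Enumerate $2\pi\Z^3$ as $m^\nu(1),m^\nu(2),\dots$ in order of nondecreasing $|s_m|$. This identifies $L^2(\T^3)$ with $\ell^2(\N)$. Write $s^\nu(j)=s_{m^\nu(j)}$. Pass to a subsequence such that, for all $i$ and $j$:
\begin{itemize}
\item $s^\nu(j)\to s(j)\in\C\cup\{\infty\}$, and the phase of $s^\nu(j)$ converges (the phase of $0$ is $1$);
\item $m^\nu(i)-m^\nu(j)$ is eventually constant or tends to infinity;
\item if $j\in J:=\{j:s(j)\ne\infty\}$ and $m=m^\nu(j)$, then $m_2$ is eventually constant and $(a_m,\kappa_m)/\tau_\nu\to(\alpha_j,\beta_j)$.
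\end{itemize}
By the counting bound, $|s(j)|\to\infty$ as $j\to\infty$. By \eqref{eq:symbol},
\begin{equation}\label{eq:alpha}
\alpha_j=-\theta_m/b\ne0,\qquad\alpha_j^2+\beta_j^2=1\qquad(j\in J).
\end{equation}
So $\alpha_j$ takes finitely many values, and $\alpha_j$ and $m_2$ determine each other.

By the Riemann--Lebesgue lemma, the matrix of $Q_*$ converges entrywise to the matrix of a bounded operator $Q_\infty$. Let
\[
\cH=\diag(s(j))+Q_\infty\quad\text{on }\ell^2(J),
\]
where $Q_\infty$ is compressed to $\ell^2(J)$. Say that $i,j\in J$ lie in the same \emph{block} if $m^\nu(i)-m^\nu(j)$ is bounded. Then $\cH$ is the direct sum of its blocks. For each value $\alpha$, let $\cH_\alpha$ be its restriction to $\{j:\alpha_j=\alpha\}$.

\begin{lemma}\label{lem:simple}
We have $\cH=\bigoplus_\alpha\cH_\alpha$. Each $\cH_\alpha$ has discrete spectrum, consisting of algebraically simple eigenvalues.
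\end{lemma}

\begin{proof}
We first describe the blocks. Let $j\in J$, $m=m^\nu(j)$ and $(\alpha,\beta)=(\alpha_j,\beta_j)$. We have
\begin{equation}\label{eq:diff}
s_{m+q}-s_m=2q\cdot(\zeta_\nu+m)+|q|^2 .
\end{equation}
If this is bounded for a fixed $q$, then $q_2=0$ and $q_1\alpha+q_3\beta=0$. In particular, $\alpha_j$ is constant on blocks.

Suppose that the block of $j$ has more than one element. Then these two conditions single out a primitive vector $g$ up to sign, and $g\cdot(\zeta_\nu+m)/|g|$ converges to some $\eta\in\C$. By \eqref{eq:diff} and the counting bound, the block corresponds to the whole line $m+\Z g$. On it, $\cH$ is the Hill operator $(D+\eta)^2+Q_g$ plus a constant.

If $g_1=0$, then $Q_g$ has period $1$ and $\eta\in\pm\kappa+2\pi\Z$. If $g_1\ne0$, then \eqref{eq:alpha} gives $|\alpha|=|g_3|/|g|$, and so
\[
|\Im\eta|=|g_1b|/|g|=|g_1\theta_m/g_3| .
\]
In both cases $\eta$ is not exceptional, by (C) and Definition \ref{def:adm}(iii). So each block has simple eigenvalues.

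Now let $i$ and $j$ lie in different blocks with the same $\alpha$. Put $m=m^\nu(j)$, $m'=m^\nu(i)$ and $q=m'-m$. Then $q_2=0$. Since $\Im(s_{m'}-s_m)=2q_1b_\nu$ converges, $q_1$ is eventually constant. Hence $|q_3|\to\infty$. The real parts give
\begin{equation}\label{eq:two}
2q_1a_m+q_3(\kappa_m+\kappa_{m'})=O(1).
\end{equation}
Since $\kappa_m+\kappa_{m'}\in2\kappa+2\pi\Z$ stays away from zero, we must have $q_1\ne0$. Therefore $s(i)\ne s(j)$.

We claim that the block of $j$ is a single point. Suppose instead that it is a line with direction $g$.

If $g_1=0$, then $\kappa_m$ is bounded, so $|a_m|=\tau_\nu+o(1)$ by \eqref{eq:symbol}. Then \eqref{eq:two} gives $\kappa_{m'}^2=2|q_1|\tau_\nu+O(1)$, contrary to \eqref{eq:taunu}.

If $g_1\neq0$, then $\beta\ne0$ and $\alpha/\beta\in\Q$. By \eqref{eq:alpha}, $\beta_i=\pm\beta$. If $\beta_i=\beta$, then \eqref{eq:two} makes $q_3$ bounded, which is false. If $\beta_i=-\beta$, then $q_3/\tau_\nu\to-2\beta$, and \eqref{eq:two} gives
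\[
\kappa_m+\kappa_{m'}\to q_1\alpha/\beta\in2\pi\Q .
\]
This contradicts $\kappa\notin\pi\Q$, and the claim follows.

Thus $\cH_\alpha$ is either a single Hill block, or a diagonal operator whose entries are distinct and have no finite accumulation point.
\end{proof}

\subsection{Estimate for $\Im k$ large}

\begin{proof}[Proof of Theorem \ref{th:res}]
For complex $|X|\le1$ and $0\le t\le1$, consider $P$ at
\[
\xi=\xi(\tau_\nu)+X/\tau_\nu,\qquad k=\theta+i(\tau_\nu+t/\tau_\nu).
\]
The $j$-th diagonal entry is $s^\nu(j)+e^\nu(j)$. By \eqref{eq:symbol}, $|e^\nu(j)|\le C(1+|s^\nu(j)|)^{1/2}$. For $j\in J$, we have $e^\nu(j)\to2\alpha_jX-2t$ uniformly.

Let $K_\nu=\diag(1+|s^\nu(j)|)^{-1/2}$, and let $\Phi_\nu$ be the diagonal matrix of the phases of $s^\nu(j)$. Put
\[
F_\nu(X,t)=\Phi_\nu^{-1}K_\nu PK_\nu=1+\Phi_\nu^{-1}K_\nu\bigl(\diag(e^\nu)+Q_*-\Phi_\nu\bigr)K_\nu .
\]
Then $P$ is invertible exactly when $F_\nu$ is, and $\|T\|\le\|F_\nu^{-1}\|$.

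The entries of $K_\nu$ decrease in $j$, and their limits tend to zero. So $K_\nu$ converges in norm to a compact operator $K$ supported on $J$. Also $\Phi_\nu\to\Phi$ strongly and $Q_*\to Q_\infty$ weakly. It follows that $F_\nu\to F$ in norm, uniformly in $(X,t)$. The limit is the identity on $\ell^2(\N\setminus J)$, and on $\ell^2(J)$ it is
\[
F(X,t)=\bigoplus_\alpha\Phi^{-1}K(\cH_\alpha+2\alpha X-2t)K .
\]

By Lemma \ref{lem:simple}, there is $r>0$ such that the following holds for all small $t\ge0$. The operator $F(X,t)$ is invertible for $|X|\le r$, except at the points $X=t/\alpha$ with $0\in\sigma(\cH_\alpha)$, and these lie in $|X|<r/2$. For large $\nu$, our branch therefore cannot cross the circle $|X|=r$ as $t$ increases from $0$ to a fixed small positive value.

At this value of $t$, the points $t/\alpha$ are distinct, and each has multiplicity one by Lemma \ref{lem:simple}. Surround them by small disjoint circles. For large $\nu$, all poles in $|X|\le r$ lie inside these circles, and $\|T\|\le C$ on the circles. By (B), each circle contains exactly one pole. So the residue at our branch is given by the integral of $A$ over one of them. In the $\xi$-plane this circle has length $O(1/\tau_\nu)$, and $\Im\xi$ is bounded on it. The estimate follows.
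\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:sc}]
Let $X$ be the union of the set of thresholds and the zero sets of $\cD$ in all the boxes. By Proposition \ref{prop:fred}(i), $\cD(k,\cdot)$ does not vanish identically in any box. So $X$ is thin, by Lemmas \ref{lem:thin}(ii) and \ref{lem:thresholds}.

If $(k,\lambda)\notin X$, then $\chi L(k,z)^{-1}\chi$ is bounded for $z$ near $\lambda$ with $\Im z>0$. For $f=\eps^{-1}\chi h$,
\[
\la(H(k)-z)^{-1}f,f\ra_\eps=\la\chi L(k,z)^{-1}\chi h,h\ra .
\]
Such $f$ are dense. Hence $H(k)$ is purely absolutely continuous in a neighborhood of $\lambda$.

Let $N$ be a Borel null set disjoint from $\Sigma_X$. By Lemma \ref{lem:thin}(i), the spectral projection of $H(k)$ on $N$ vanishes for almost every $k$. So the spectral projection of $H$ on $N$ vanishes too. The singular part of $H$ is therefore carried by the countable set $\Sigma_X$.
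\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fiber}]
Suppose that it fails, and apply Propositions \ref{prop:start} and \ref{prop:cont}. By \eqref{eq:thomas} and Theorem \ref{th:res}, the norm of \eqref{eq:cont} tends to zero along a sequence. So $1+\cG(\tau)W$ is invertible for some $\tau\geq\tau_0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:slab}]
By Theorem \ref{th:sc}, it suffices to exclude eigenvalues. Let $\lambda$ be one.

If $d=3$, Fubini's theorem gives $\kappa\notin\pi\Q$ such that $L((k,\kappa),\lambda)$ has a nontrivial kernel for uncountably many $k$. This contradicts Theorem \ref{th:fiber} with $Q=V_0-\lambda\eps_0$ and $W=W_\lambda$.

If $d=2$, regard the null vectors of $L(k,\lambda)$ as functions independent of a third variable $y_2$. For any $\kappa\notin\pi\Q$, they contradict Theorem \ref{th:fiber} with $Q=V_0-\lambda\eps_0-\kappa^2$ and $W=W_\lambda$.
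\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Assume that $V_0=V_1=0$, or that $\eps_0=\eps=1$. Let $\mathcal F$ be the set of $(\lambda,\gamma)\in\R^2$ for which $-\Delta+V-\lambda\eps+\gamma w$ has a nontrivial kernel in $H^2(\R^d)$. It suffices to show that $\mathcal F$ is countable. Indeed, an eigenvalue $\lambda$ of the Schr\"odinger operator gives $(\lambda,t)\in\mathcal F$. An eigenvalue $\lambda$ of the Helmholtz operator is nonzero and gives $(\lambda,-\lambda t)\in\mathcal F$. Theorem \ref{th:sc} excludes singular continuous spectrum.

\emph{Fixed $\lambda$.} Null vectors $u,u'$ for the same $\lambda$ and different $\gamma$ satisfy $\la wu,u'\ra=0$. Also $w^{1/2}u\ne0$, by unique continuation \cite[Theorem XIII.63]{RS}. By separability, $\mathcal F$ has only countably many points with a given $\lambda$.

\emph{A curve of flat bands.} Suppose that $\mathcal F$ is uncountable, and put
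\[
\cD(k,z,\gamma)=\det\bigl(1+G(k,z)(W_z+\gamma\chi^{-2}w)\bigr).
\]
Apply Lemma \ref{lem:thin}(i) to the set of thresholds, and discard the countably many points of $\mathcal F$ whose $\lambda$ lies in the resulting countable set. For each remaining point, Proposition \ref{prop:fred}(ii) gives a box $U\times I$ with $\lambda\in I$ such that $\cD(\cdot,\lambda,\gamma)$ vanishes on a subset of $U$ of positive measure. It then vanishes on all of $U$. Uncountably many points share the same box.

Let $\Omega$ be the union of the upper half-plane $\C_+$ and the disc over $I$. For $k\in U$, the function $\cD(k,\cdot,\cdot)$ is holomorphic on $\Omega\times\C$, and it has no zeros on $\C_+\times\{0\}$. Fix one $k\in U$. Some irreducible component $Y$ of the corresponding zero set contains uncountably many of our points. Consequently $\cD(k,\cdot,\cdot)$ vanishes on $Y$ for every $k\in U$. The function $z$ is not constant on $Y$, so it is an open map, and $Y$ has points over $\C_+$.

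We use a classical argument of Hartogs type to show that the projection of $Y$ is dense in $\C_+$. Put
\[
\psi(z)=\sup\{-\log|\gamma|:(z,\gamma)\in Y\}\qquad(z\in\C_+),
\]
with $\sup\emptyset=-\infty$. Since $Y$ is closed and avoids $\gamma=0$ over $\C_+$, the function $\psi$ is upper semicontinuous, and the supremum is attained when it is finite. Near a maximizing point $(z_0,\gamma_0)$, the curve $Y$ is the zero set of a Weierstrass polynomial with roots $\gamma_1(z),\dots,\gamma_r(z)$. So $\psi$ dominates the harmonic function $-\frac1r\log|\gamma_1\cdots\gamma_r|$, with equality at $z_0$. Thus $\psi$ is subharmonic. Since $\psi\not\equiv-\infty$, it is finite on a dense set.

\emph{A Thomas ray.} Let $k=(\pi+i\tau,0,\dots,0)$ with $\tau\ge0$, and let $\xi$ be real. Each value $\varsigma$ of the symbol of $(D_x+\xi)^2+(D_y+k)^2$ satisfies
\[
|\Im\varsigma|\ge2\pi\tau,\qquad\Re\varsigma\ge\pi^2-\tau^2 .
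\]
If $V_0=0$, then $|\varsigma|\ge\pi^2/2$, and we choose $(z,\gamma)\in Y$ with $z\in\C_+$ and $|z|\,\|\eps_0\|_\infty<\pi^2/4$. If $\eps_0=1$, we choose $(z,\gamma)\in Y$ with $0<\Im z<1$ and $\Re z$ so negative that
\[
|\varsigma-z|\ge|\Re z|^{1/2}>2\|V_0\|_\infty\quad\text{for all }\tau .
\]
In both cases $T(\xi,k,z)$ exists along the whole ray, and its norm is $O(1/\tau)$.

The integral in \eqref{eq:G} is therefore holomorphic in $k$ near the connected union of $\R^p$ and the ray. Since $\cD(\cdot,z,\gamma)$ vanishes on $U$, it vanishes on the ray. This is impossible, because $\|G\|\to0$ there.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:thresholds}}\label{app:thr}

By Carath\'eodory's theorem, $(k,\lambda)$ is a threshold exactly when there are $\xi\in\R^n$ and $\phi_0,\dots,\phi_n$ with
\begin{equation}\label{eq:thr}
P(\xi,k,\lambda)\phi_j=0,\qquad\sum_j\|\phi_j\|^2=1,\qquad\sum_j\la(D_x+\xi)\phi_j,\phi_j\ra=0 .
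\end{equation}
Fix a real point $(\xi,k,\lambda)$, and let $\Pi$ be the orthogonal projection onto the kernel of $P$ there. Nearby, $P+\Pi$ is invertible. The null vectors of $P$ are then the vectors $\phi=(P+\Pi)^{-1}v$ with $v\in\operatorname{ran}\Pi$ and $\Pi\phi=v$. So \eqref{eq:thr} locally defines a real-analytic set in the finite-dimensional space of $(\xi,k,\lambda,v_0,\dots,v_n)$. Such a set is a countable union of analytic submanifolds \cite{BM}.

On each submanifold, differentiate $P\phi_j=0$, pair with $\phi_j$, and sum over $j$. The terms containing $d\xi$ cancel by \eqref{eq:thr}, and we obtain
\[
\Bigl(\sum_j\la\eps_0\phi_j,\phi_j\ra\Bigr)d\lambda=2\sum_j\la(D_y+k)\phi_j,\phi_j\ra\cdot dk .
\]
By Sard's theorem, the critical values of the map $k$ form a null set. Near a regular point, $\lambda$ is constant on the fibers of $k$, so it is an analytic function of $k$. Countably many such neighborhoods suffice. \qed

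\section{Estimates for the symbol and proof of Theorem \ref{th:bounded}}\label{app:symbol}

For $Q_*=0$, the poles high above the real axis move downwards as $\tau$ grows. A true pole is always close to a free one, so it can gain height only within thin tubes around the free poles. We show that the total width of these tubes is too small for a pole to climb from height $B$ to height $2B$.

Fix a compact interval $\Theta\subset\R\setminus2\pi\Z$, so that $|\theta_m|\ge c$ for $\theta\in\Theta$. Constants may depend on $\Theta$, $\kappa$ and $Q$, but not on the large parameter $B$. We prove the following.

\begin{proposition}\label{prop:barrier}
The set of $\theta\in\Theta$ over which some branch passes from $\Im\xi<B$ to $\Im\xi\ge2B$, as $\tau$ increases, has outer measure $O(B^{-3/5})$.
\end{proposition}

A branch whose imaginary part is unbounded above makes such a passage for every large $B$. So Proposition \ref{prop:barrier} gives the upper bound in Theorem \ref{th:bounded}. The lower bound follows by the reflection $x\mapsto-x$.

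\begin{lemma}\label{lem:incl}
Let $(\xi,k)\in Z$, $\Lambda\ge2M$ and $\cR=\{m:|s_m|\le\Lambda\}$. Then $\cR\ne\emptyset$, and
\[
\min_m|s_m|\le\frac{4M^2}\Lambda\qquad\text{or}\qquad\sum_{m\ne m'\in\cR}|\hat Q(m-m')|^2\ge\Lambda^{-2}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ project onto the modes in $\cR$, and split a null vector as $\phi_1+\phi_2$ with $\phi_1=\Pi\phi$. The equation off $\cR$ gives $\Lambda\|\phi_2\|\le M(\|\phi_1\|+\|\phi_2\|)$. So $\|\phi_2\|\le2M\|\phi_1\|/\Lambda$ and $\phi_1\ne0$. The equation on $\cR$ then gives
\[
\min|s_m|\le\|\Pi Q_*\Pi\|+2M^2/\Lambda .
\]
Now bound the operator norm by the Hilbert--Schmidt norm.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Consider a branch making the passage. For each \emph{level} $b\in[B,2B]$, let $\tau(b)>0$ be the first time at which $\Im\xi=b$. This function is increasing, so all the sets of levels below are Borel. We evaluate the symbol at the corresponding point of $Z$.

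Assign to $b$ the scale $R\in\{B,2B,4B,\dots\}$ with $R/2<\max(B,\tau(b))\le R$. Put
\[
\Lambda=R^{1/20},\qquad\cR(b)=\{m:|s_m|\le\Lambda\}.
\]

\medskip\noindent\emph{Step 1: location of the modes.} For $m\in\cR(b)$, we claim that
\begin{equation}\label{eq:loc}
|a_m|+|\kappa_m|\le CR,\qquad|\theta_m|\le CB,\qquad|\xi+m_1|\ge c\max\Bigl(B,\frac{R|\theta_m|}B\Bigr).
\end{equation}
The real part in \eqref{eq:symbol} gives $|a_m|+|\theta_m|+|\kappa_m|\le CR$. Since $|\xi+m_1|\geq b$, this settles the case $R=B$. If $R\ge2B$, the imaginary part shows that $|a_m|b$ is comparable to $|\theta_m|R$, and this gives the remaining bounds.

We also have $a_m=-\theta_m\tau/b+O(\Lambda/B)$. Hence
\begin{equation}\label{eq:mu}
a_m^2=\frac{\theta_m^2\tau^2}{b^2}+O\Bigl(\frac{\Lambda R}B\Bigr),\qquad
\mu_m=(b^2+\tau^2)\Bigl(1-\frac{\theta_m^2}{b^2}\Bigr)+O\Bigl(\frac{\Lambda R}B\Bigr).
\end{equation}

Discard the levels within $1/10$ of the set $\{|\theta+m_2|:m_2\in2\pi\Z\}$. They have measure at most $B/10$. At the other levels, $|1-\theta_m^2/b^2|\ge1/(20B)$, so $|\mu_m|\ge cR^2/B$ by \eqref{eq:mu}. Since $\mu_m\ge\hat Q(0)$, we conclude that
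\begin{equation}\label{eq:kappa}
\mu_m>0,\qquad|\kappa_m|\ge cR/\sqrt B\ge c\sqrt R\qquad(m\in\cR(b)).
\end{equation}
From now on we consider only the remaining levels.

\medskip\noindent\emph{Step 2: the width of a tube.} Fix $R$, $m_2$, $m_3$ and $0<\delta\le\Lambda$. We claim that at each level of scale $R$ there is at most one $m_1$ with $|s_m|\le\delta$. We also claim that the set of these levels at which such an $m_1$ exists has diameter at most
\begin{equation}\label{eq:tube}
C\delta\min\Bigl(\frac1B,\frac B{R|\theta_m|}\Bigr).
\end{equation}

By \eqref{eq:kappa}, we may assume that $\mu_m>0$. Let $\omega(\tau)$ be the square root of $(\theta_m+i\tau)^2+\mu_m$ with $\rho:=\Re\omega>0$. Then
\[
(\rho^2-\theta_m^2)(1+\tau^2/\rho^2)=\mu_m .
\]
So $\rho>|\theta_m|$. In this range the left-hand side increases in both $\rho$ and $\tau$. Hence $\rho$ decreases in $\tau$.

Now factor
\[
s_m=(\xi+m_1-i\omega)(\xi+m_1+i\omega).
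\]
The larger factor has modulus at least $|\xi+m_1|$. By \eqref{eq:loc}, the smaller one is bounded by a quantity $\varrho$ of the form \eqref{eq:tube}, and $\varrho\le C\Lambda/\sqrt R<1$. The second factor has imaginary part at least $B$, so the smaller factor is the first. This determines $m_1$ and gives $|b-\rho(\tau(b))|\le\varrho$. For two such levels $b<b'$,
\[
b'\le\rho(\tau(b'))+\varrho\le\rho(\tau(b))+\varrho\le b+2\varrho .
\]
This proves both claims.

By Lemma \ref{lem:incl}, each remaining level is of at least one of the three kinds treated in Steps 3--5.

\medskip\noindent\emph{Step 3: levels with $\min|s_m|\le4M^2/\Lambda$.} By \eqref{eq:loc} and \eqref{eq:tube}, those of scale $R$ have measure at most
\begin{equation}\label{eq:type1}
\sum_{|\theta_m|\le CB}\ \sum_{|\kappa_m|\le CR}\frac{CB}{\Lambda R|\theta_m|}\le\frac{CB\log B}\Lambda .
\end{equation}
The sum over all scales is $O(B^{19/20}\log B)$.

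\medskip\noindent\emph{Step 4: levels at which $\cR(b)$ contains $m\ne m'$ with $m_2=m_2'$.} Put $q_1=m_1'-m_1$ and
\[
l=|\kappa_{m'}|-|\kappa_m|\in2\pi\Z\cup(\pm2\kappa+2\pi\Z).
\]
The imaginary and real parts of $s_{m'}-s_m$ give
\[
|q_1|b\le\Lambda,\qquad q_1(2a_m+q_1)+l\bigl(|\kappa_m|+|\kappa_{m'}|\bigr)=O(\Lambda).
\]
If $q_1=0$, then $|l|\ge c$, and the second relation contradicts \eqref{eq:kappa}. So $q_1\ne0$. It follows that $B\le\Lambda$, $|q_1|\le\Lambda$ and $\tau>R/2$. By \eqref{eq:loc} and \eqref{eq:kappa}, $|l|\le C\Lambda\sqrt B\le C\Lambda^2$. Therefore
\[
q_1a_m+l|\kappa_m|=O(\Lambda^4),\qquad q_1^2a_m^2-l^2\kappa_m^2=O(\Lambda^6R).
\]
Inserting \eqref{eq:mu} and dividing by $\tau^2$, we find
\[
(q_1^2+l^2)\,\theta_m^2\,b^{-2}=l^2+O(\Lambda^6/R).
\]
For given $(m_2,q_1,l)$, this confines $b$ to an interval of length $O(B^3\Lambda^6/R)=O(\Lambda^9/R)$. There are $O(\Lambda^4)$ such triples. So these levels have measure $O(R^{-7/20})$ at scale $R$, and $O(1)$ in total.

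\medskip\noindent\emph{Step 5: the other levels.} At these levels,
\begin{equation}\label{eq:cheb}
1\le\Lambda^2\sum_{q:\,q_2\ne0}|\hat Q(q)|^2\,\#\{m:\ m,m+q\in\cR(b)\}.
\end{equation}
Suppose that $m,m+q\in\cR(b)$ with $q_2\ne0$. Put
\[
\bar q=(q_1^2+q_2^2)^{1/2},\qquad h=q_3\kappa_m+|q|^2/2 .
\]
The imaginary and real parts of $s_{m+q}-s_m$ give
\[
|q_1b+q_2\tau|\le\Lambda,\qquad q_1a_m+q_2\theta_m=-h+O(\Lambda).
\]
The first relation implies $\bar q\ge cR/B$. Since $|q_2|,|\theta_m|\le CB$, it also implies
\[
b(q_2a_m-q_1\theta_m)=q_2(a_mb+\theta_m\tau)-\theta_m(q_1b+q_2\tau)=O(\Lambda B).
\]
Hence
\[
\bar q^{\,2}\theta_m=q_2(q_1a_m+q_2\theta_m)-q_1(q_2a_m-q_1\theta_m)=-q_2h+O(\Lambda\bar q).
\]
Thus $\theta+m_2$ lies in the interval $\mathcal I_R(q,m_3)$ with center $-q_2h/\bar q^{\,2}$ and length $C\Lambda B/R$. This interval depends neither on $\theta$ nor on the branch.

Integrate \eqref{eq:cheb} over the levels, and apply Step 2 with $\delta=\Lambda$. The levels of the present kind have total measure at most
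\[
\Psi_B(\theta)=C\sum_R\Lambda^3\min\Bigl(\frac1B,\frac BR\Bigr)\sum_{q:\,q_2\ne0}|\hat Q(q)|^2\sum_{|\kappa_m|\le CR}\#\{m_2:\theta+m_2\in\mathcal I_R(q,m_3)\}.
\]
The integral of the last count over $\Theta$ is at most the length of the interval. By Parseval's identity,
\[
\int_\Theta\Psi_B(\theta)\,d\theta\le C\sum_RR^{1/5}\min\Bigl(1,\frac{B^2}R\Bigr)\le CB^{2/5}.
\]

\medskip\noindent\emph{Conclusion.} Adding all the contributions, we get
\[
B\le B/10+O(B^{19/20}\log B)+\Psi_B(\theta).
\]
For large $B$, a passage therefore forces $\Psi_B(\theta)\ge B/2$. By Markov's inequality, this holds only on a set of measure $O(B^{-3/5})$.
\end{proof}

\end{document}
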